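\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The equivalence problem for Taniguchi's APN functions has a short solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almost perfect nonlinear (APN) functions are usually classified up to CCZ-equivalence. Kaspers and Zhou determined when two of Taniguchi's APN functions on $\F_{2^{2m}}$ are equivalent, and they deduced that the number of inequivalent APN functions is exponential in~$m$. In this paper, we give a short proof of their equivalence theorem for all $m\ge3$. It starts from the definition of CCZ-equivalence and uses only linear algebra and one elementary character sum. The main step is the Pl\"ucker relation for a product of two linear forms. We need no group theory, no computer calculation, and not even Yoshiara's reduction to EA-equivalence. The automorphism groups are obtained along the way.
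\end{abstract}

\section{Introduction}
\label{sec:introduction}

A function $f$ on $\F_{2^n}$ is \emph{almost perfect nonlinear} (APN) if, for every $a\neq0$, the map $x\mapsto f(x+a)+f(x)$ is two-to-one. Such functions were studied by Nyberg~\cite{nyberg} because of their optimal behaviour under differential attacks. Their APN property is preserved by the equivalence relation of Carlet, Charpin and Zinoviev~\cite{ccz}, so one would like to count them up to this relation.

The first exponential lower bound is due to Kaspers and Zhou~\cite{kz}. They considered the functions
\begin{equation}
\label{eq:taniguchi}
 f_{k,\beta}(x,y)=\left(x^{2^{2k}(2^k+1)}+x^{2^{2k}}y^{2^k}+\beta y^{2^k+1},\ xy\right)
\end{equation}
on $\F_{2^m}^2$, which were found by Taniguchi~\cite{taniguchi}. Their main theorem says that, for $0<k<\frac m2$, the CCZ-class of an APN function $f_{k,\beta}$ determines $k$ and determines $\beta$ up to Galois conjugacy. The proof first applies Yoshiara's theorem~\cite{yoshiara} that CCZ-equivalent quadratic APN functions are extended affine (EA) equivalent. It continues with a long case analysis of linearized polynomials, which relies on a description of the equivalences between Gold functions from~\cite{kz2}. For $m=4$, it refers to computed invariants.

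G\"olo\u{g}lu and K\"olsch~\cite{gk} later developed a much shorter method, which applies to many biprojective functions. It combines Yoshiara's theorem with Zsigmondy's theorem, Sylow's theorems, the normalizer of a group of scalar maps, and a centralizer condition that is verified for each family. As it needs a primitive prime divisor of $2^m-1$, it excludes $m=6$. For a different, trivariate family, Ma, Liu and Huang~\cite{mlh} recently replaced the group theory by a computation of the derivations of the polar map. They, too, start from Yoshiara's theorem.

In this paper, we prove the theorem of Kaspers and Zhou directly. The idea is to look at the coordinate $xy$ first. An equivalence gives functions $A,B$ such that $A$, $B$ and $AB$ all lie in one explicit space of quadratic functions. Treating the powers $x^{2^j}$ and $y^{2^j}$ as separate variables, we show that the only quadratic parts in this space that factor are the multiples of the monomials $x^{2^u}y^{2^u}$. This fact forces $A$ and $B$ to be affine, and then to involve only $x^{2^u}$ and $y^{2^u}$ for a single $u$. One comparison of coefficients finishes the proof. The argument is the same for all $m\ge4$, and for $m=3$ there is only one class.

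Several of the ideas have appeared in other settings. Edel~\cite{edel} treats quadratic APN functions as spaces of alternating forms. Recovering a hidden field structure from the forms of low rank in the span of Frobenius conjugates is the idea behind the attack of Kipnis and Shamir~\cite{ks} on the HFE cryptosystem. Budaghyan, Carlet and Leander~\cite{bcl} prove CCZ-inequivalence by examining the terms of high algebraic degree in a polynomial identity. Sorting terms by pairs of Frobenius exponents, as we do in the last step, is also used in~\cite{gk,mlh}.

Section~\ref{sec:preliminaries} contains the notation and the linear algebra, and Section~\ref{sec:known} recalls two facts about Taniguchi's functions. We prove the main theorem in Section~\ref{sec:equivalence} and derive the exponential bound in Section~\ref{sec:number}. Section~\ref{sec:conclusion} closes with two questions.

\section{Preliminaries}
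\label{sec:preliminaries}

Throughout, $K=\F_{2^m}$, its algebraic closure is $\Kbar$, and $\Tr\colon K\to\F_2$ is the trace.

\begin{definition}
Two functions $f,g\colon K^2\to K^2$ are \emph{CCZ-equivalent} if some $\F_2$-affine permutation of $K^4$ maps the graph $\{(v,g(v)):v\in K^2\}$ of $g$ onto the graph of $f$. The $\F_2$-affine permutations that preserve the graph of $f$ form the \emph{automorphism group} $\Aut(f)$.
\end{definition}

Put $x_j=x^{2^j}$ and $y_j=y^{2^j}$, with subscripts modulo $m$. A function $F\colon K^2\to K$ is given by a unique polynomial of degree less than $2^m$ in each of $x$ and $y$. Writing the exponents in binary, we see that $F$ is a unique $K$-linear combination of squarefree monomials in the $x_j$ and $y_j$. The \emph{degree} of $F$ will always mean its degree in this representation. The functions of degree at most one are exactly the $\F_2$-affine functions, and we simply call them \emph{affine}. Squaring $F$ squares the coefficients and shifts the subscripts, so it does not change the degree.

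We record leading terms in the commutative graded algebra
\[
 E=\Kbar[X_0,\dots,X_{m-1},Y_0,\dots,Y_{m-1}]\,/\,(X_0^2,\dots,X_{m-1}^2,Y_0^2,\dots,Y_{m-1}^2).
\]
If $F$ has degree at most $d$, let $[F]_d\in E$ be the sum of its terms of degree $d$, with $x_j,y_j$ replaced by $X_j,Y_j$. Since $x_j^2=x_{j+1}$ and $y_j^2=y_{j+1}$, a repeated factor in a product of monomials lowers the degree. Hence
\begin{equation}
\label{eq:leading}
 [FG]_{d+d'}=[F]_d\,[G]_{d'}\qquad\text{if }\deg F\le d\text{ and }\deg G\le d'.
\end{equation}

We call the homogeneous elements of $E$ \emph{forms}. As the characteristic is two, every form of positive degree has square zero, and $E$ is the exterior algebra of the space of linear forms. In particular, any basis of this space can serve as the set of variables. A quadratic form is \emph{decomposable} if it is a product of two linear forms; this includes the zero form. The following facts are standard multilinear algebra.

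\begin{lemma}
\label{lem:forms}
Let $P,Q\in E$ be quadratic forms.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $z_1,z_2,z_3,z_4$ be distinct variables, and let $p_{ij}$ be the coefficient of $z_iz_j$ in $P$. If $P$ is decomposable, then $p_{12}p_{34}+p_{13}p_{24}+p_{14}p_{23}=0$.
\item If $zP=0$ for a linear form $z\ne0$, then $P$ is decomposable.
\item If $PQ=0$, then $sP+tQ$ is decomposable for some nonzero $(s,t)\in\Kbar^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the Pl\"ucker relation. We have $p_{ij}=a_ib_j+a_jb_i$, where $a_i,b_i$ are the coefficients of the two factors, and after expanding, every term occurs twice.

(b) Take $z$ as one of the variables. Then $zP=0$ says that each monomial of $P$ contains~$z$.

(c) We may assume $P\neq0$. Write $P$ and $Q$ in terms of linearly independent linear forms $z_1,\dots,z_n$ with $n$ minimal. The determinant of the alternating $n\times n$ coefficient matrix of $R=sP+tQ$ is homogeneous of degree $n>0$ in $(s,t)$, so it vanishes at some nonzero $(s,t)\in\Kbar^2$. For this choice, we can change the basis $z_1,\dots,z_n$ so that $R$ does not involve $z_1$. By minimality, one of $P$ and $Q$ does, say $P=z_1w+P'$, where $w\neq0$ and $P'$ do not involve $z_1$. Now $PR=sP^2+tPQ=0$, and the terms containing $z_1$ give $wR=0$. Apply~(b).
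\end{proof}

\section{Known results on Taniguchi's functions}
\label{sec:known}

Let $\gcd(k,m)=1$. We call $\beta\in K^*$ \emph{admissible} for $k$ if $X^{2^k+1}+X+\beta$ has no root in $K$. The function $f_{k,\beta}$ from \eqref{eq:taniguchi} is denoted by $f_{k,1,\beta}$ in~\cite{kz}. The next two results are needed only for the count in Section~\ref{sec:number}; the proof of the main theorem does not use them.

\begin{theorem}[{\cite[Theorem~3]{taniguchi}}]
\label{th:apn}
If $m\ge2$ and $\beta$ is admissible for $k$, then $f_{k,\beta}$ is APN.
\end{theorem}

\begin{lemma}[{\cite[Theorem~5.6]{bluher}}]
\label{lem:bluher}
Exactly $\frac13\left(2^m-(-1)^m\right)$ elements of $K^*$ are admissible for~$k$.
\end{lemma}

\section{On the equivalence of Taniguchi's functions}
\label{sec:equivalence}

Until we state the main theorem, let $m\ge4$, let $\ell$ be coprime to $m$, and let $\beta'\in K^*$. Then $0,\ell,2\ell,3\ell$ are distinct modulo $m$. The coordinates of $f_{\ell,\beta'}$ are
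\[
 g_1=x_{3\ell}x_{2\ell}+x_{2\ell}y_{\ell}+\beta'y_\ell y_0\qquad\text{and}\qquad g_2=x_0y_0.
\]
Let $\C$ be the $K$-span of the functions $1$, $x_j$, $y_j$, $g_1^{2^j}$ and $g_2^{2^j}$ for all $j$. Thus $\C$ consists of the $K$-valued functions that depend $\F_2$-affinely on $(x,y,g_1,g_2)$. Every $F\in\C$ has degree at most two, and $[F]_2$ lies in the $\Kbar$-span $S$ of the forms
\[
 X_jY_j\qquad\text{and}\qquad H_j=X_{j+3\ell}X_{j+2\ell}+X_{j+2\ell}Y_{j+\ell}+\beta'^{\,2^j}Y_{j+\ell}Y_j .
\]
The $4m$ monomials in these $2m$ forms are pairwise distinct, since $\ell,2\ell\not\equiv0\pmod m$. So no cancellation occurs in a linear combination of these forms.

\begin{lemma}
\label{lem:key}
Every decomposable element of $S$ is a scalar multiple of some $X_uY_u$.
\end{lemma}

\begin{proof}
Let $P=\sum_j(n_jH_j+r_jX_jY_j)$ be decomposable. Apply Lemma~\ref{lem:forms}\,(a) to
\[
 (z_1,z_2,z_3,z_4)=(X_{j+3\ell},\,X_{j+2\ell},\,Y_{j+\ell},\,Y_j).
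\]
A monomial $X_iY_{i'}$ can occur in $P$ only if $i-i'\equiv0$ or $\ell \pmod m$. Hence $p_{13}=p_{14}=0$, and the relation reads $\beta'^{\,2^j}n_j^2=0$. So all $n_j$ vanish. For $i\neq j$, the relation for $(X_i,Y_i,X_j,Y_j)$ now reads $r_ir_j=0$.
\end{proof}

\begin{proposition}
\label{prop:shape}
Let $(A,B)$ be a permutation of $K^2$ such that $A,B,AB\in\C$. Then
\[
 A=ax_u+by_u+e\qquad\text{and}\qquad B=cx_u+dy_u+e'
\]
for some subscript $u$ and some $a,b,c,d,e,e'\in K$.
\end{proposition}

\begin{proof}
By a \emph{combination} we mean a function $F=sA+tB$ with nonzero $(s,t)\in K^2$. As $(A,B)$ is a permutation, a combination takes all values equally often.

\smallskip\noindent\textbf{Claim.} \emph{If $F$ is a combination and $[F]_2$ is decomposable, then $F$ is affine.}

\smallskip\noindent By Lemma~\ref{lem:key}, $F$ is the sum of $(\lambda xy)^{2^u}$ and an affine function, for some $u$ and some $\lambda\in K$. So $\Tr F=\Tr(\lambda xy+\mu x+\nu y+\rho)$ with $\mu,\nu,\rho\in K$. If $\lambda\neq0$, then $\sum_x(-1)^{\Tr F(x,y)}$ is $\pm2^m$ for $y=\mu/\lambda$ and zero for all other $y$. But the sum over all $(x,y)$ is zero, because $F$ takes all values equally often. Hence $\lambda=0$, as claimed.

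\smallskip We next show that $A$ and $B$ are affine. Since $AB$ has degree at most two, \eqref{eq:leading} gives $[A]_2[B]_2=[AB]_4=0$. By Lemma~\ref{lem:forms}\,(c) and Lemma~\ref{lem:key}, some $s[A]_2+t[B]_2$ with nonzero $(s,t)\in\Kbar^2$ is a multiple of some $X_uY_u$. This condition on $(s,t)$ is a homogeneous linear system over $K$, so we may take $s,t\in K$. By symmetry, assume $s\neq0$. The combination $F=sA+tB$ is affine by the Claim, and it is not constant. The product $FB=sAB+tB^2$ has degree at most two, so $[F]_1[B]_2=[FB]_3=0$. By Lemma~\ref{lem:forms}\,(b), the form $[B]_2$ is decomposable. By the Claim, $B$ is affine, and hence so is $A$.

Finally, $[A]_1$ and $[B]_1$ are linearly independent, as no combination is constant. Thus $[A]_1[B]_1=[AB]_2$ is a nonzero decomposable element of $S$. By Lemma~\ref{lem:key}, it is a nonzero multiple of some $X_uY_u$. It is annihilated by $[A]_1$ and by $[B]_1$, so these two forms involve only $X_u$ and $Y_u$.
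\end{proof}

A reader who grants Yoshiara's theorem may assume from the outset that $A$ and $B$ are affine in the following application. Then only the last paragraph of this proof, and only part~(a) of Lemma~\ref{lem:forms}, are needed.

\begin{theorem}[Main Theorem, {\cite[Theorem~4.5]{kz}}]
\label{th:main}
Let $m\ge3$, and let $k,\ell$ be coprime to $m$ with $0<k,\ell<\frac m2$. Let $\beta$ be admissible for $k$, and let $\beta'$ be admissible for $\ell$. Then $f_{k,\beta}$ and $f_{\ell,\beta'}$ are CCZ-equivalent if and only if $k=\ell$ and $\beta'=\beta^{2^i}$ for some $i\in\{0,\dots,m-1\}$.
\end{theorem}

\begin{proof}
Raising all four coordinates to the power $2^i$ maps the graph of $f_{k,\beta}$ onto the graph of $f_{k,\beta^{2^i}}$. So the condition is sufficient.

For $m=3$, the condition always holds. Indeed, $k=\ell=1$, and $\F_8\setminus\F_2$ consists of two Galois orbits. The set of values of $x^3+x$ on $\F_8$ is Galois invariant and contains $0$ and $1$. It also contains one of the two orbits, since $\theta^3=\theta^2+1$ implies $\theta^3+\theta=\theta^2+\theta+1\notin\F_2$. Hence $\beta$ and $\beta'$ both lie in the other orbit.

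Now let $m\ge4$, and suppose that an $\F_2$-affine permutation of $K^4$ maps the graph of $f_{\ell,\beta'}$ onto the graph of $f_{k,\beta}$. It sends $(x,y,g_1,g_2)$ to
\[
 \left(A,\ B,\ A^{2^{3k}}A^{2^{2k}}+A^{2^{2k}}B^{2^k}+\beta B^{2^k}B,\ AB\right),
\]
where $(A,B)$ is a permutation of $K^2$, and all four entries belong to $\C$. So $A$ and $B$ are as in Proposition~\ref{prop:shape}. Define the nonzero linear forms
\[
 A_i=[A^{2^i}]_1=a^{2^i}X_{u+i}+b^{2^i}Y_{u+i},\qquad
 B_i=[B^{2^i}]_1=c^{2^i}X_{u+i}+d^{2^i}Y_{u+i}.
\]
The quadratic part of the third entry lies in $S$, which means that
\begin{equation}
\label{eq:compare}
 A_{3k}A_{2k}+A_{2k}B_k+\beta B_kB_0=\sum_j\left(n_jH_j+r_jX_jY_j\right)
\end{equation}
for some scalars $n_j,r_j$.

We sort the monomials in \eqref{eq:compare} by their sets of subscripts. The three products on the left are nonzero and belong to the three distinct pairs
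\begin{equation}
\label{eq:pairs}
 \{u+3k,u+2k\},\qquad\{u+2k,u+k\},\qquad\{u+k,u\}.
\end{equation}
Hence all $r_j$ vanish and some $n_j$ does not. Whenever $n_j\neq0$, the pairs $\{j+3\ell,j+2\ell\}$, $\{j+2\ell,j+\ell\}$ and $\{j+\ell,j\}$ occur on the right, so they are among the pairs \eqref{eq:pairs}. This gives $\ell\equiv\pm k\pmod m$, that is, $\ell=k$. Both triples of pairs are now three consecutive edges of the cycle $0,k,2k,\dots$ of length $m$. Since $m\ge4$, they coincide only if $j=u$.

Thus the right-hand side of \eqref{eq:compare} is $nH_u$ with $n\neq0$. The middle pair gives
\[
 A_{2k}B_k=nX_{u+2k}Y_{u+k},
\]
so $a,d\neq0$ and $b=c=0$. With $q=2^k$, equation \eqref{eq:compare} reduces to
\[
 a^{q^3+q^2}=n,\qquad a^{q^2}d^{q}=n,\qquad \beta d^{q+1}=n\beta'^{\,2^u}.
\]
The first two equations yield $d=a^{q^2}$ and $n=d^{q+1}$. The third then yields $\beta=\beta'^{\,2^u}$.
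\end{proof}

For $m\ge4$, we used only that $\beta$ and $\beta'$ are nonzero, so the conclusion also holds for the functions $f_{k,\beta}$ that are not APN. Moreover, the proof describes every equivalence. This gives the order of the automorphism group, which was found in \cite[Theorem~4.6]{kz} with the help of a result of Dempwolff and Edel~\cite{de} and, for $m=4$, of a computer.

\begin{corollary}
\label{cor:aut}
Let $m\ge4$, let $0<k<\frac m2$ be coprime to $m$, and let $\beta\in K^*$. Then
\[
 |\Aut(f_{k,\beta})|=\frac{m\,2^{2m}(2^m-1)}{[\F_2(\beta):\F_2]}.
\]
\end{corollary}

\begin{proof}
Take $\ell=k$ and $\beta'=\beta$ above, and write $q=2^k$. The functions that span $\C$ are linearly independent, so the graph of $f_{k,\beta}$ lies in no $\F_2$-affine hyperplane. Hence an automorphism is determined by the permutation $(A,B)$. We have shown that
\[
 (A,B)=\left(ax^{2^u}+e,\ a^{q^2}y^{2^u}+e'\right),\qquad a\in K^*,\quad e,e'\in K,\quad \beta^{2^u}=\beta .
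\]
Conversely, for such a pair, $f_{k,\beta}(A,B)$ differs from $\bigl(a^{q^3+q^2}g_1^{2^u},\,a^{q^2+1}g_2^{2^u}\bigr)$ by an affine function, so $(A,B)$ extends to an automorphism. There are $m/[\F_2(\beta):\F_2]$ choices for~$u$.
\end{proof}

\section{On the number of inequivalent APN functions}
\label{sec:number}

The lower bound of Kaspers and Zhou follows from Theorem~\ref{th:main} as in~\cite{kz}. We denote Euler's totient function by $\varphi$.

\begin{corollary}
For $m\ge3$, the number of CCZ-classes of APN functions on $\F_{2^{2m}}$ is at least
\[
 \frac{\varphi(m)}{2}\left\lceil\frac{2^m+1}{3m}\right\rceil .
\]
\end{corollary}

\begin{proof}
There are $\varphi(m)/2$ integers $k$ coprime to $m$ with $0<k<\frac m2$. Fix one of them, and let $h$ be the number of Galois orbits of elements admissible for $k$. An orbit has at most $m$ elements, so $3mh\ge2^m-(-1)^m$ by Lemma~\ref{lem:bluher}. If $m$ is even, then $3mh$ is a multiple of $6$, and it equals neither $2^m-1$ nor $2^m$. Hence $3mh\ge2^m+1$ for every $m$. Now apply Theorems~\ref{th:apn} and~\ref{th:main}.
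\end{proof}

\section{Conclusion and open questions}
\label{sec:conclusion}

The equivalences between Taniguchi's functions are controlled by the decomposable forms in the space $S$, and these are found from the Pl\"ucker relation. This suggests two questions.
\begin{itemize}
\item Proposition~\ref{prop:shape} depends on the coordinate $xy$. Can forms of small rank play the same role for the biprojective APN families that have no such coordinate?
\item We proved that every CCZ-equivalence between these functions acts affinely on $K^2$ by considering terms of degree three and four. Does a similar argument give an elementary proof of Yoshiara's theorem in general?
\end{itemize}

\end{document}
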